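\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Par{\mathbb P}
\newcommand\A{\mathbf A}
\newcommand\Gr{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Sy{\mathcal C_b^\infty}
\newcommand\HH{\mathcal H}
\newcommand\K{\mathcal K}
\newcommand\T{\mathcal T}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\Op{\operatorname{Op}}
\newcommand\dd{\mathrm d}

\title{A Short Proof of the Universal Deformation Formula\\ for the Heisenberg Supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

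\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Bieliavsky, de Goursac and Tuynman that actions of $\R^{m|n}$ deform Fr\'echet algebras into Fr\'echet algebras, and C*-superalgebras into C*-superalgebras. The odd variables are handled by a computation in dimension one. The analysis rests on a single Fourier inversion. It yields the deformed product and, once the Weyl operators are tensored with their complex conjugates, the boundedness of the quantization map. Two details of the original wording of the theorem have to be corrected, as we show by examples.
\end{abstract}

\noindent{\it Keywords:} deformation quantization; Heisenberg supergroup; C*-superalgebra; Weyl calculus; Calder\'on--Vaillancourt theorem

\noindent{\it Mathematics Subject Classification:} 53D55; 46L65; 47G30; 58A50

\tableofcontents

\section{Introduction}

\subsection{Motivations}

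A universal deformation formula produces a new associative product on every algebra on which a given group acts. For the group $\R^m$ and real values of the deformation parameter, such a formula is due to Rieffel \cite{Rie}. It deforms the smooth vectors of a Fr\'echet algebra, and it equips them with a new C*-norm when the algebra is a C*-algebra.

\medskip

Bieliavsky, de Goursac and Tuynman \cite{BGT} obtained the analogous theorem for the Heisenberg supergroup, acting through its abelian quotient $\R^{m|n}$, with C*-superalgebras in place of C*-algebras. Their proof uses oscillatory integrals on weighted symbol spaces, a resolution of the identity and a Schur-type estimate. A supertrace and a Berezin transformation then give the injectivity of the quantization map, from which associativity is deduced. They also note that the odd coordinates generate a Clifford algebra, but their proof does not use this fact.

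\medskip

If one starts from the Clifford algebra, two analytic problems remain, and they are usually treated by separate means. The first is to multiply bounded symbols with values in a Fr\'echet algebra. This is done with a calculus of oscillatory integrals \cite{Rie,LW}. The second is the Calder\'on--Vaillancourt inequality \cite{CV} for operator-valued symbols, on which see \cite{Rie,CFM}. Its known proofs use almost orthogonality, or a trace-class estimate as in Cordes and Kato \cite{Cor,Kat} (see \cite{DK} for a short version), or matrix coefficients of the Heisenberg group \cite{How}, or integrations by parts combined with Plancherel's theorem \cite{Hwa}. The crossed product approach \cite{Kas,BNS,Nes} avoids such estimates in defining the deformed C*-algebra, but it does not cover Fr\'echet algebras.

\medskip

In this article both problems are solved by one lemma, whose proof takes three lines: a smooth function of moderate growth is a polynomial times the Fourier transform of an integrable function. Applied to the translates of a symbol, the lemma gives the product. Applied to the orbit of one Gaussian, it bounds the quantization map by the norm of a multiplication operator. Every algebraic identity is then checked on plane waves and extended by dominated convergence. No calculus of oscillatory integrals, almost orthogonality, Schur test or trace-class estimate is needed, and no result of \cite{BGT} is used.

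The ingredients are classical. Moving a power of $1-\Delta$ onto the symbol is the idea of Cordes and Kato. That the tensor product of the Weyl operators with their conjugates is an ordinary representation underlies \cite{How} and the quantization maps of \cite{BNS,Nes}; these works and \cite{DK} are the closest to our argument. Letting a Clifford algebra act on a Grassmann algebra goes back to Chevalley \cite{Che}. What we have not seen elsewhere is the way they are combined in formula \eqref{eq-key}.

\subsection{What is done in this paper}

\noindent Section \ref{sec-notions} contains the definitions and the two integral formulas of \cite{BGT}, for the product $\star$ and for the quantization map $\Omega$.

\vspace{2mm}

\noindent In section \ref{sec-quant} we eliminate the odd variables, prove the lemma on Fourier inversion, and extend $\star$ and $\Omega$ to bounded symbols.

\vspace{2mm}

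\noindent In section \ref{sec-udf} we deduce the Universal Deformation Formula for Fr\'echet algebras (Theorem \ref{thm-frechet}) and for C*-superalgebras (Theorem \ref{thm-main}). These are the results of \cite[\S4.2 and \S4.3]{BGT}, for the same product and the same norm.

\vspace{2mm}

\noindent Theorem \ref{thm-main} is worded as in de Goursac's later account \cite{dG}. The wording of \cite{BGT} asserts in addition that $\Omega$ takes its values in a minimal tensor product, and that the superinvolution is isometric on non-homogeneous elements too. Both assertions are false in general. Appendix \ref{sec-app} gives counterexamples and shows what remains true.

\section{Notions of Supergeometry}
\label{sec-notions}

We first fix the operator-theoretic setting, in subsection \ref{subsec-hilb}, and then introduce the symbols and the two formulas, in \ref{subsec-symb}. All the definitions come from \cite{BGT,dG}.

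Gradings are by $\mathbb Z_2$, and $|x|$ is the degree of $x$. Formulas involving degrees are written for homogeneous elements and extended additively. Tensor products of algebras and of operators obey the Koszul sign rule; for instance $(S\otimes T)(x\otimes y)=(-1)^{|T||x|}Sx\otimes Ty$. A Fr\'echet algebra has a jointly continuous product, and its homogeneous parts are closed. Its grading may be trivial.

\subsection{Hilbert superspaces and C*-superalgebras}
\label{subsec-hilb}

\begin{definition}
A Hilbert superspace of parity $\sigma$ is an orthogonally graded Hilbert space $\HH$ together with a unitary $J$ of degree $\sigma$ such that $J^2=\Par^{\sigma+1}$, where $\Par x=(-1)^{|x|}x$. We put $\langle x,y\rangle=(Jx,y)$, the scalar product $(\cdot,\cdot)$ being antilinear on the left. The superadjoint of $T\in\B(\HH)$ is defined by $\langle T^\dag x,y\rangle=(-1)^{|T||x|}\langle x,Ty\rangle$, that is,
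\begin{equation}
T^\dag=J^{-1}T^*J\,\Par^{|T|}.\label{eq-dag}
\end{equation}
A C*-superalgebra is a norm-closed graded subalgebra of some $\B(\HH)$ which is stable under $\dag$.
\end{definition}

By \eqref{eq-dag} we have $T^{\dag\dag}=T$ and $(ST)^\dag=(-1)^{|S||T|}T^\dag S^\dag$. Moreover $\|T^\dag\|=\|T\|$ for homogeneous $T$, so $\dag$ is norm continuous. The tensor product of two Hilbert superspaces carries the unitary $x\otimes x'\mapsto(-1)^{(\sigma+|x|)|x'|}Jx\otimes J'x'$. Then $\langle x\otimes x',y\otimes y'\rangle=(-1)^{|x'||y|}\langle x,y\rangle\langle x',y'\rangle$, whence $(S\otimes T)^\dag=S^\dag\otimes T^\dag$.

\begin{example}
Let $\Lambda$ be the complex Grassmann algebra on $\xi^1,\dots,\xi^n$. The ordered monomials $\xi^I$ form an orthonormal basis, and $J$ is the Hodge operator, so that $\langle\varphi,\psi\rangle$ is the coefficient of $\xi^1\cdots\xi^n$ in $\bar\varphi\psi$. Here the bar conjugates the coefficients. Multiplication by $\xi^j$ and the left derivative $\partial_j$ satisfy
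\begin{equation}
(\xi^j)^\dag=\xi^j,\qquad \partial_j^\dag=-\partial_j,\label{eq-xidag}
\end{equation}
because $\Lambda$ is supercommutative and $\partial_j(\bar\varphi\psi)$ has no term of top degree.

Let $m=2d$, and let $L=L^2(\R^d)$ be purely even, with $J=1$. The quantization takes place on $L^2(Q)=L\otimes\Lambda$, where $Q=\R^{d|n}$.
\end{example}

\subsection{Symbols and the two formulas}
\label{subsec-symb}

For a Fr\'echet space $E$, let $\Sy(E)$ be the Fr\'echet space of smooth functions $\R^m\to E$ which are bounded together with all their derivatives. We say that $f_\nu\to f$ \emph{boundedly} if the sequence is bounded in $\Sy(E)$ and every derivative converges pointwise. Each $f\in\Sy(E)$ is such a limit of its \emph{cutoffs} $\chi(\cdot/\nu)f$, where $\chi$ is a test function equal to $1$ near $0$. The Fourier transform is normalized by $f(y)=\int e^{ik\cdot y}\hat f(k)\,\dd k$.

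Let $\A$ be a graded Fr\'echet algebra. A \emph{symbol} is an element $f(y,\xi)=\sum_If_I(y)\xi^I$ of $\Sy(\A\otimes\Lambda)$; this space is denoted by $\B^1_\A(M)$ in \cite{BGT}. We write $y=(x,w)\in\R^d\times\R^d$ and $z=(y,\xi)$. We fix real parameters $\theta\neq0$ (the $1/a_0$ of \cite{BGT}) and $\alpha\notin\{0,-1\}$, and put
\[
t=\frac{\alpha}{1+\alpha}\in\R\setminus\{0\},\qquad c=\frac{i\theta\alpha}{(1+\alpha)^2}\in i\R\setminus\{0\}.
\]
For Schwartz symbols, the product and the quantization map are
\begin{align}
(f\star g)(z)&=\kappa\int\dd z_1\dd z_2\ f(z+z_1)\,g(z+z_2)\,
e^{\frac{2i}{\theta}(x_2\cdot w_1-x_1\cdot w_2)+\frac1c\,\xi_1\cdot\xi_2},\label{eq-star}\\
(\Omega(f)\psi)(x_0,\xi_0)&=\gamma\int\dd x\,\dd w\,\dd\xi\,\dd\xi_1\ f(x,w,\xi)\,\psi(2x-x_0,\xi+\xi_1)\nonumber\\
&\hspace{2.6cm}\times e^{\frac i\theta(2(x-x_0)\cdot w+\xi\cdot\xi_0-\alpha\,\xi_1\cdot\xi_0-(1+\alpha)\,\xi\cdot\xi_1)}.\label{eq-omega}
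\end{align}
In \eqref{eq-omega} the symbol is scalar. If $\A\subset\B(\HH)$, then $\Omega$ is extended to $\A$-valued symbols by the rule $\Omega(af)=(1\otimes a)(\Omega(f)\otimes1)$ on $L^2(Q)\otimes\HH$.

The constants $\kappa$ and $\gamma$ are those for which $1\star1=1$ and $\Omega(1)=1$. Explicitly, the even integrals carry the factors $|\pi\theta|^{-m}$ and $|\pi\theta|^{-d}$ respectively. For each $j$, the odd integration in \eqref{eq-star} takes $c$ times the coefficient of $\xi_1^j\xi_2^j$, and the one in \eqref{eq-omega} takes $c/t$ times the coefficient of $\xi^j\xi_1^j$.

For general symbols, \eqref{eq-star} and \eqref{eq-omega} are oscillatory integrals, that is, limits along cutoffs. The existence of these limits is part of what we prove.

\section{Deformation quantization}
\label{sec-quant}

Subsection \ref{subsec-odd} absorbs the odd variables into the algebra of coefficients. The lemma of \ref{subsec-fourier} is then used twice: for the product in \ref{subsec-prod}, and for the quantization map in \ref{subsec-op}.

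\subsection{The odd variables}
\label{subsec-odd}

Put $\Gamma_j=t\xi^j+(c/t)\partial_j\in\B(\Lambda)$, and let $\Gamma^I$ be the ordered product of the $\Gamma_j$ for $j\in I$.

\begin{lemma}\label{lem-odd}
Let $m=0$.
\begin{enumerate}
\item $(\Lambda,\star)$ is the Clifford algebra $\Cl$ with relations $\xi^j\star\xi^k+\xi^k\star\xi^j=2c\,\delta_{jk}$, and $\xi^I$ is the ordered $\star$-product of its factors. On $\A\otimes\Lambda$, the product $\star$ is that of $\A\otimes\Cl$.
\item If $\A\subset\B(\HH)$ is a C*-superalgebra, then $\Omega$ is the map
\[
\pi:\A\otimes\Cl\to\B(\Lambda\otimes\HH),\qquad \pi(a\xi^I)=(1\otimes a)(\Gamma^I\otimes1).
\]
It is a continuous injective morphism of degree $0$, and $\pi(a\xi^I)^\dag=\pi(a^\dag\xi^I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ the two exponentials equal $1+\xi_1\xi_2/c$ and $1+\frac i\theta(\xi\xi_0-\alpha\xi_1\xi_0-(1+\alpha)\xi\xi_1)$. Reading off the coefficients gives
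\[
1\star1=1,\quad 1\star\xi=\xi\star1=\xi,\quad\xi\star\xi=c,\qquad
\Omega(1)=1,\quad\Omega(\xi)1=t\xi,\quad\Omega(\xi)\xi=c/t.
\]
For general $n$, each exponential is a product of $n$ even factors and each odd integration is a product of $n$ even operations, one for each index $j$. On monomials, sorting the integrand by index produces exactly the Koszul sign. Hence $(\Lambda,\star)$ and $\Omega$ are the $n$-th graded tensor powers of the objects just computed. This proves point 1 and the equality $\Omega=\pi$.

The $\Gamma_j$ are odd and satisfy the relations of $\Cl$, so $\pi$ is a continuous morphism of degree $0$. It is injective because $\Gamma^I1=t^{|I|}\xi^I$, so that the $\Gamma^I$ are linearly independent. As $t$ is real and $c$ is imaginary, \eqref{eq-xidag} gives $\Gamma_j^\dag=\Gamma_j$. Distinct $\Gamma_j$ anticommute, so $(\Gamma^I)^\dag=\Gamma^I$. The last claim now follows from $(S\otimes T)^\dag=S^\dag\otimes T^\dag$.
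\end{proof}

\begin{remark}
In \cite{BGT} the symbol stands between $\dd\xi$ and $\dd\xi_1$. Depending on the convention for Berezin integrals, this may replace every $\Gamma_j$ by $-\Gamma_j$. That is a unitary conjugation, and it affects nothing below. Changing the signature of the scalar product of odd variables only replaces $c$ by $-c$ for some indices $j$, and the proof is the same.
\end{remark}

Let $m$ be arbitrary again. We regard symbols as functions on $\R^m$ with values in the Fr\'echet algebra $\A\otimes\Cl$. For $k=(p,q)\in\R^d\times\R^d$ put
\[
\Theta k=\tfrac\theta2(-q,p),\qquad (W(k)\psi)(x)=e^{ip\cdot(x-\theta q/2)}\psi(x-\theta q).
\]
The Weyl operators $W(k)$ are unitaries of $L$, and
\begin{equation}
W(k)W(l)=e^{il\cdot\Theta k}\,W(k+l),\qquad W(k)^*=W(-k).\label{eq-weyl}
\end{equation}
Substitute $y_2=\Theta k$ in \eqref{eq-star} and $x=x_0-\theta q/2$ in \eqref{eq-omega}. By Lemma \ref{lem-odd}, the two formulas become, for Schwartz symbols,
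\begin{gather}
(f\star g)(y)=\int e^{ik\cdot y}\hat f(k)\,g(y+\Theta k)\,\dd k,\label{eq-star2}\\
\Omega(f)=\Op(\pi\circ f),\qquad\text{where}\quad\Op(f)=\int W(k)\otimes\hat f(k)\,\dd k.\label{eq-op}
\end{gather}
The last integral converges strongly. No grading is involved in the rest of this section, and its statements are trivial for $m=0$.

\subsection{Fourier inversion}
\label{subsec-fourier}

Put $\mu(k)=(1+|k|^2)^m$ and $D=(1-\Delta)^{2m}$. Thus $1/\mu$ is integrable on $\R^m$, and $\widehat{Df}=\mu^2\hat f$.

\begin{lemma}\label{lem-fourier}
Let $v$ be a smooth function from $\R^m$ to a Fr\'echet space. Suppose that $N(v)=\max_{|\beta|\le2m}\sup_k|\partial^\beta v(k)|/\mu(k)$ is finite for each continuous seminorm $|\cdot|$. Then the Fourier transform $v^\sharp$ of $v/\mu^2$ satisfies
\begin{equation}
|v^\sharp(s)|\le \frac{C_m\,N(v)}{\mu(s)},\qquad v(k)=\mu(k)^2\int e^{ik\cdot s}\,v^\sharp(s)\,\dd s.\label{eq-inv}
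\end{equation}
\end{lemma}

\begin{proof}
Every derivative of $\mu^{-2}$ is $O(\mu^{-2})$, so the derivatives of $v/\mu^2$ up to order $2m$ are $O(N(v)/\mu)$ and hence integrable. The estimate follows, since $\mu v^\sharp$ is the Fourier transform of $(1-\Delta)^m(v/\mu^2)$. The identity is then Fourier inversion.
\end{proof}

\subsection{The deformed product}
\label{subsec-prod}

\begin{proposition}\label{prop-prod}
Let $E$ be a Fr\'echet algebra. For $f,g\in\Sy(E)$ put $g_y(k)=g(y+\Theta k)$ and
\begin{equation}
(f\star g)(y)=\int (Df)(y+s)\,g_y^\sharp(s)\,\dd s.\label{eq-star3}
\end{equation}
This extends \eqref{eq-star2} to a continuous associative product on $\Sy(E)$. If $f_\nu\to f$ and $g_\nu\to g$ boundedly, then $f_\nu\star g_\nu\to f\star g$ boundedly.
\end{proposition}

\begin{proof}
Inserting \eqref{eq-inv} for $v=g_y$ into \eqref{eq-star2} and integrating first in $k$ gives \eqref{eq-star3}, so the two formulas agree on Schwartz functions.

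By Lemma \ref{lem-fourier}, each seminorm of the integrand in \eqref{eq-star3} is bounded, uniformly in $y$, by $1/\mu(s)$ times the product of a seminorm of $f$ and a seminorm of $g$. A derivative in $y$ falls on $f$ or on $g$, so it obeys a bound of the same kind, and $\partial(f\star g)=\partial f\star g+f\star\partial g$. Hence $\star$ is a continuous product on $\Sy(E)$. The assertion on sequences follows from dominated convergence, applied first to the integral defining $g_y^\sharp(s)$ and then to \eqref{eq-star3}.

For Schwartz functions, \eqref{eq-star2} reads
\begin{equation}
(f\star g)(y)=\iint e^{i(k+l)\cdot y}\,e^{il\cdot\Theta k}\,\hat f(k)\hat g(l)\,\dd k\,\dd l,\label{eq-twist}
\end{equation}
which is again a Schwartz function. Both $(f\star g)\star h$ and $f\star(g\star h)$ are therefore the integral of $\hat f(k)\hat g(l)\hat h(r)$ against $e^{i(k+l+r)\cdot y}e^{i(l\cdot\Theta k+r\cdot\Theta k+r\cdot\Theta l)}$. Associativity on $\Sy(E)$ follows by taking limits of cutoffs.
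\end{proof}

\subsection{The quantization map}
\label{subsec-op}

\begin{proposition}\label{prop-op}
Let $\K$ be a Hilbert space. The map $\Op$ of \eqref{eq-op} extends to a linear map $\Sy(\B(\K))\to\B(L\otimes\K)$ with the following properties.
\begin{enumerate}
\item $\|\Op(f)\|\le C\sup_y\|Df(y)\|$. If $f_\nu\to f$ boundedly, then $\Op(f_\nu)\to\Op(f)$ strongly.
\item $\Op(f\star g)=\Op(f)\Op(g)$ and $\Op(f^*)=\Op(f)^*$. For constant $S,T\in\B(\K)$ we have $\Op(SfT)=(1\otimes S)\Op(f)(1\otimes T)$.
\item $\Op$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\overline W(k)$ be the complex conjugate of $W(k)$, acting on a second copy of $L$, and put $U(k)=\overline W(k)\otimes W(k)$. Thus
\[
(U(p,q)\Phi)(x',x)=e^{ip\cdot(x-x')}\,\Phi(x'-\theta q,x-\theta q).
\]
Identify $L\otimes L$ with $L^2(\R^m)$ by the unitary which sends $\Phi$ to the function
\[
y=(r,w)\longmapsto|2\pi\theta|^{-d/2}\int\Phi(x-r,x)\,e^{iw\cdot x/\theta}\,\dd x.
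\]
Then $U(k)$ becomes multiplication by $e^{ik\cdot y}$. Let $M_s(g)$ denote multiplication by $g(\cdot+s)$ on $L\otimes L\otimes\K=L^2(\R^m,\K)$. We have $\|M_s(g)\|\le\sup\|g\|$, and for Schwartz $f$,
\begin{equation}
M_s(Df)=\int e^{ik\cdot s}\mu(k)^2\;U(k)\otimes\hat f(k)\,\dd k.\label{eq-mult}
\end{equation}

Let $\varphi\in L$ be the normalized standard Gaussian, and put $v(k)=\overline W(-k)\varphi$. Explicitly, $v(k)(x)=e^{ip\cdot(x+\theta q/2)}\varphi(x+\theta q)$. A derivative $\partial_k^\beta$ multiplies this by a polynomial of degree at most $|\beta|$ in $k$ and $x+\theta q$. Hence $\|\partial^\beta v(k)\|\le C_\beta(1+|k|)^{|\beta|}$, and Lemma \ref{lem-fourier} applies to $v$.

Let $f$ be Schwartz and $u\in L\otimes\K$. Using $\overline W(k)v(k)=\varphi$, and then \eqref{eq-inv}, Fubini's theorem and \eqref{eq-mult}, we get
\begin{equation}
\varphi\otimes\Op(f)u=\int\big(U(k)\otimes\hat f(k)\big)\big(v(k)\otimes u\big)\,\dd k
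=\int M_s(Df)\big(v^\sharp(s)\otimes u\big)\,\dd s.\label{eq-key}
\end{equation}
The last integral makes sense for every $f\in\Sy(\B(\K))$, and its norm is at most $\|v^\sharp\|_{L^1}\sup\|Df\|\,\|u\|$. By dominated convergence, first in $y$ and then in $s$, it converges in norm when $f_\nu\to f$ boundedly. Taking cutoffs, we see that it always lies in the closed subspace $\varphi\otimes(L\otimes\K)$. So \eqref{eq-key} defines $\Op(f)$ for all $f$, with the stated properties.

2. For Schwartz functions these identities follow from \eqref{eq-op}, \eqref{eq-weyl} and \eqref{eq-twist}. They pass to limits of cutoffs by point 1 and Proposition \ref{prop-prod}. Indeed, products of bounded strongly convergent sequences converge strongly, and the adjoint is weakly continuous.

3. Taking matrix coefficients in $\K$, we may assume that $f$ is scalar. If $f$ is Schwartz, the kernel of $\Op(f)$ is
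\begin{equation}
(x_0,x_1)\longmapsto|2\pi\theta|^{-d}\int f\big(\tfrac{x_0+x_1}2,w\big)\,e^{i(x_1-x_0)\cdot w/\theta}\,\dd w.\label{eq-kernel}
\end{equation}
It is obtained from $f$ by a partial Fourier transform and a linear change of variables, hence by an automorphism of $\mathcal S'(\R^m)$. By point 1 and cutoffs, the same automorphism gives the distribution kernel of $\Op(f)$ for every $f$. So $\Op(f)=0$ implies $f=0$.
\end{proof}

In particular the oscillatory integrals \eqref{eq-star} and \eqref{eq-omega} exist for all symbols. The first is given by \eqref{eq-star3} with $E=\A\otimes\Cl$. The second is $\Omega(f)=\Op(\pi\circ f)$, with $\K=\Lambda\otimes\HH$.

\section{Universal Deformation Formula}
\label{sec-udf}

An action identifies the smooth vectors with a closed space of symbols (subsection \ref{subsec-act}). We show in \ref{subsec-frechet} that this space is stable under $\star$, and in \ref{subsec-cstar} we represent it by means of $\Omega$.

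\subsection{Actions and smooth vectors}
\label{subsec-act}

Let $\Gr$ be a real Grassmann algebra on infinitely many generators. We consider the points $z=(y,\xi)$ of $\R^{m|n}$ with $y\in\R^m$ and $\xi^1,\dots,\xi^n$ odd elements of $\Gr$.

\begin{definition}
An action of $\R^{m|n}$ on a graded Fr\'echet algebra $\A$ is a family of $\Gr$-linear algebra automorphisms $\rho_z$ of $\A\otimes\Gr$ such that $\rho_0=\mathrm{id}$, $\rho_{z+z'}=\rho_z\rho_{z'}$ and
\[
\rho_z(a)=\rho^a(z)=\sum_I\rho^a_I(y)\,\xi^I\qquad(a\in\A),
\]
with functions $\rho^a_I:\R^m\to\A$. We assume that $\rho$ is \emph{strongly continuous}: the functions $\rho^a_I$ are continuous. We also assume that $\rho$ is \emph{subisometric}: the linear maps $a\mapsto\rho^a_I(y)$ form an equicontinuous family. The space $\A^\infty$ of smooth vectors consists of the $a$ for which all the $\rho^a_I$ are smooth.
\end{definition}

\begin{lemma}\label{lem-smooth}
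The space $\A^\infty$ is dense in $\A$. The map $a\mapsto\rho^a$ is a linear bijection from $\A^\infty$ onto a closed subspace of $\Sy(\A\otimes\Lambda)$.
\end{lemma}

\begin{proof}
The group law gives $\rho^a(y+y',\xi)=\rho^b(y,\xi)$ with $b=\rho^a(y',0)$. Integrating in $y'$ against a test function $\chi$ shows that $\int\chi(y')\rho^a(y',0)\,\dd y'$ is a smooth vector. It tends to $a$ when $\chi$ runs through an approximate identity. For $a\in\A^\infty$, differentiating at $y'=0$ shows that each derivative of $\rho^a$ is of the form $\rho^b$, and so is bounded. Finally $a=\rho^a(0)$, and the image of $\A^\infty$ is the set of symbols $f$ such that $f_I(y)=\rho^{f(0)}_I(y)$ for all $I$ and $y$. These conditions are closed.
\end{proof}

We give $\A^\infty$ the Fr\'echet topology of this subspace, as is done in \cite{BGT}.

\subsection{Fr\'echet algebras}
\label{subsec-frechet}

\begin{theorem}\label{thm-frechet}
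For $a,b\in\A^\infty$ put $a\star_\rho b=(\rho^a\star\rho^b)(0)$. Then $\rho^{a\star_\rho b}=\rho^a\star\rho^b$, and $(\A^\infty,\star_\rho)$ is an associative Fr\'echet algebra.
\end{theorem}

\begin{proof}
Take distinct generators of $\Gr$ as the odd coordinates of $z$, $z_1$ and $z_2$. By \eqref{eq-star3}, the value $(f\star g)(z)$ is obtained from the function $(z_1,z_2)\mapsto f(z+z_1)g(z+z_2)$ as follows. One performs the odd integration of \eqref{eq-star}, applies $D$ in $y_1$, sets $y_1=s$ and $y_2=\Theta k$, and integrates against $(2\pi)^{-m}e^{-ik\cdot s}\mu(k)^{-2}$, first in $k$ and then in $s$. Both integrals converge absolutely. Being continuous and $\Gr$-linear, $\rho_z$ commutes with each of these operations. Since
\[
\rho_z\big(\rho^a(z_1)\rho^b(z_2)\big)=\rho^a(z+z_1)\,\rho^b(z+z_2),
\]
we obtain $\rho_z(a\star_\rho b)=(\rho^a\star\rho^b)(z)$. So $a\star_\rho b$ is a smooth vector, and $a\mapsto\rho^a$ identifies $(\A^\infty,\star_\rho)$ with a closed subalgebra of the Fr\'echet algebra of Proposition \ref{prop-prod}, for $E=\A\otimes\Cl$.
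\end{proof}

\subsection{C*-superalgebras}
\label{subsec-cstar}

Let now $\A\subset\B(\HH)$ be a C*-superalgebra. Symbols are graded by the total degree, and we put $f^\dag=\sum_If_I^\dag\xi^I$.

\begin{theorem}\label{thm-main}
Let $\rho$ be an action of $\R^{m|n}$ on $\A$ such that $|\rho^a|=|a|$ and $\rho^{a^\dag}=(\rho^a)^\dag$ for all $a$. Then
\[
(\A^\infty,\star_\rho)\longrightarrow\B(L^2(Q)\otimes\HH),\qquad a\longmapsto\Omega(\rho^a),
\]
is a continuous injective morphism of algebras of degree $0$, and $\Omega(\rho^{a^\dag})=\Omega(\rho^a)^\dag$. The completion $\A_\rho$ of $\A^\infty$ for the norm $\|a\|_\rho=\|\Omega(\rho^a)\|$, with the product $\star_\rho$ and the superinvolution $\dag$, is a C*-superalgebra. In particular $\|a^\dag\|_\rho=\|a\|_\rho$ for homogeneous $a$.
\end{theorem}

\begin{proof}
Put $\K=\Lambda\otimes\HH$. The map is the composite of $a\mapsto\rho^a$, $f\mapsto\pi\circ f$ and $\Op$. The first is a continuous injective morphism by Lemma \ref{lem-smooth} and Theorem \ref{thm-frechet}. So is the second, by Lemma \ref{lem-odd} and \eqref{eq-star3}, and so is the third, by Proposition \ref{prop-op}.

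The hypotheses imply that $\A^\infty$ is graded and stable under $\dag$, and that the first map preserves the degree and $\dag$. The second does so by Lemma \ref{lem-odd}. On $L\otimes\K$ the operators $\Par$ and $J$ act on the factor $\K$ only. Hence $\Op$ preserves the degree and $\dag$ as well, by \eqref{eq-dag} and point 2 of Proposition \ref{prop-op}.

The image is therefore a graded subalgebra stable under $\dag$. So is its norm closure $\A_\rho$, because $\dag$ and conjugation by $\Par$ are norm continuous.
\end{proof}

\section{Conclusion}

The odd directions of the Heisenberg supergroup enter the Universal Deformation Formula only through a finite-dimensional Clifford algebra. The even directions enter through one Fourier inversion, which gives the two absolutely convergent formulas \eqref{eq-star3} and \eqref{eq-key}. For $n=0$, the second is a self-contained proof of the Calder\'on--Vaillancourt inequality for operator-valued Weyl symbols. We have made no attempt to lower the number of derivatives that it requires.

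\appendix

\section{The original wording of the theorem}
\label{sec-app}

Nothing in this appendix is used above. In \cite[\S4.3]{BGT} the target of $\Omega$ is the minimal tensor product $\T$, that is, the norm closure of $\B(L^2(Q))\otimes\A$ in $\B(L^2(Q)\otimes\HH)$. It carries the norm that we have used, but it is too small.

\begin{example}
Let $m=2$ and $n=0$. Let $\A=C_0(\R)$ act on $\HH=L^2(\R,\dd r)$, and put $\rho_{(x,w)}(a)=a(\cdot+x)$. By \eqref{eq-kernel}, $\Omega(\rho^a)$ is multiplication by $a(x+r)$ on $L^2(\R^2)$. Let $P_R$ be the projection onto the functions supported in $|r|>R$. For $T\in\T$ we have $\|TP_R\|\to0$ as $R\to\infty$, since this holds for elementary tensors. But $\|\Omega(\rho^a)P_R\|=\sup|a|$ for all $R$. So $\Omega(\rho^a)\notin\T$ unless $a=0$.
\end{example}

The assertion does hold for periodic actions, such as the one on the supertorus, by the next statement.

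\begin{proposition}
If a symbol $f$ has relatively compact range, then $\Omega(f)\in\T$. For every symbol, $\Omega(f)$ is the strong limit of a bounded sequence in $\T$.
\end{proposition}

\begin{proof}
We norm $\A\otimes\Lambda$ by means of $\pi$. Given $\varepsilon>0$, choose a mollifier $\chi$ with $\sup\|D(f-\chi*f)\|<\varepsilon$. Then choose a Borel function $h$ with finitely many values such that $\sup\|f-h\|<\varepsilon/\|D\chi\|_{L^1}$. The operator $\Omega(\chi*h)$ lies in the algebraic tensor product, and $\|\Omega(f)-\Omega(\chi*h)\|\le2C\varepsilon$ by Proposition \ref{prop-op}. The second claim follows by taking cutoffs.
\end{proof}

The definition of a C*-superalgebra in \cite{BGT} also asks that $\|a^\dag\|=\|a\|$ for all $a$, homogeneous or not. The deformation does not preserve this property.

\begin{example}
Let $m=0$ and $n=1$. Let $\A$ be the Grassmann algebra on one generator $\eta$, acting on itself, and put $\rho_\xi(\eta)=\eta+\xi$. On $\A$ the map $\dag$ is complex conjugation of matrices, so it is isometric. Choose $\lambda$ with $\lambda^2c=1$. As $c$ is imaginary, $\bar\lambda=\pm i\lambda$.

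The operator $S=\lambda\Omega(\rho^\eta)$ is odd, and $S^2=1$ because $\eta\star_\rho\eta=c$. By the singular value decomposition, $S$ is an orthogonal sum of blocks $\left(\begin{smallmatrix}0&b\\1/b&0\end{smallmatrix}\right)$ with $b>0$. On each block, $1+S$ and $1\pm iS$ have the same Hilbert--Schmidt norm, but the first has rank one and the second has rank two. Hence, for $a=1+\lambda\eta$,
\[
\|a^\dag\|_\rho=\|1\pm iS\|<\|1+S\|=\|a\|_\rho .
\]
\end{example}

What is true in general is the equality for homogeneous elements given in Theorem \ref{thm-main}. It implies $\|a^\dag\|_\rho\le2\|a\|_\rho$ for all $a$.

\end{document}
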